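\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\mypar[1]{\par\medskip\noindent\textbf{#1}}
\newcommand\As{\mathcal{A}}
\newcommand\lt{\mathrm{LT}}
\newcommand\ltt{\mathrm{LTT}}

\title[A Short Proof of Separation by LT and LTT]{A Short Proof of the
Separation Theorems for Locally Testable and Locally Threshold Testable
Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two languages are separable by a class when some member of the class includes
one of them and avoids the other. Place, van Rooijen and Zeitoun characterized
the pairs of regular languages that are separable by a locally testable, or by
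a locally threshold testable, language. Their theorems give forbidden patterns
in monoids and in automata, and bound the parameters of a separator. We give a
short, self-contained proof of these theorems. It also improves both bounds:
if a monoid $M$ recognizes the two languages, then infixes of length
$\max(|M|,3)$ and the counting threshold $(|M|+1)^{|M|^3}$ suffice. The
original threshold was doubly exponential in~$|M|$.
\end{abstract}

\maketitle

\section{Introduction}

\mypar{Context.}
A language is \emph{locally testable} (LT) if, for some $k$, one can tell
whether a word belongs to it from the prefixes, suffixes and infixes of length
at most $k$ of that word. It is \emph{locally threshold testable} (LTT) if one
may also count these infixes up to some threshold~$d$. The second class is the
one defined by first-order logic with successor~\cite{Thomas,BP}. For both
classes, one can decide whether a regular language is a
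member~\cite{BS,McN,TW}.

\mypar{The separation theorems.}
Separation asks more: given regular languages $L_1$ and $L_2$, does some
language of the class include $L_1$ and avoid $L_2$? For LT and LTT,
decidability first came from semigroup theory, through the computation of
pointlike sets~\cite{Almeida,CN,Steinberg}. Place, van Rooijen and
Zeitoun~\cite{PvRZ} then found a combinatorial solution, which also describes
a separator. Suppose that a finite monoid $M$ recognizes both languages. Their
main results are the following.
\begin{enumerate}
\item[$(a)$] For a fixed threshold, separability amounts to the absence of a
  \emph{common pattern} in $M$, or equivalently in an automaton, and the
  length $k=4(|M|+1)$ is sufficient \cite[Theorems 4.1 and 4.2]{PvRZ}.
\item[$(b)$] When the threshold is free, an explicit one, doubly exponential
  in $|M|$, is sufficient \cite[Theorem 5.1]{PvRZ}.
\end{enumerate}

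\mypar{Contributions.}
We prove $(a)$ and $(b)$, with all their equivalent conditions, without
invoking any earlier result. We keep the notion of a pattern and the general
plan of~\cite{PvRZ}, which is to insert loops into words and then to pump
them. The simplification lies in two places.
\begin{itemize}
\item \emph{Morphisms replace the counting arguments.} A pattern counts
  \emph{blocks}, each made of two successive loops and the word between them.
  In~\cite{PvRZ}, a loop is inserted wherever one is locally visible. One must
  then show that such positions are dense, and that the blocks and their
  multiplicities can be recovered from longer infixes. The converse direction
  needs a second count, by cases. We insert exactly one loop for each
  placement of a sliding window, so that there is one inner block for each
  occurrence of an infix of length~$k$. Each of the three nontrivial
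  implications of $(a)$ then consists in writing down a morphism of free
  monoids. All the counting is done once, in Fact~\ref{fct:morph}.
\item \emph{One extremal choice replaces the induction on thresholds.}
  In~\cite{PvRZ}, $(b)$ is proved by rounds of pumping along a decreasing
  sequence of thresholds, each round preserving the next threshold. We take a
  maximal set $R$ of blocks having fewer than $(|M|+1)^{|R|}$ occurrences in
  total. Every other block can then be pumped without touching~$R$.
\end{itemize}
Better bounds come out of the same proof. The length drops to $\max(|M|,3)$,
which for LT and $|M|\geq3$ is optimal up to one unit. The threshold drops to
$(|M|+1)^{|M|^3}$, whatever the alphabet. Whether the threshold could be
lowered was asked in \cite[Section~5.3]{PvRZ}. That paper also contains
results on complexity and on context-free inputs, which we do not revisit.

\mypar{Related work.}
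The simplest alternative to~\cite{PvRZ} that we know is the transfer theorem
of Place and Zeitoun~\cite{PZ15,PZ20}, an elementary counterpart of
Steinberg's delay theorem for pointlike sets~\cite{Steinberg}. It applies to
many classes. For LTT, it reduces separation to the case where only letters
are counted, and this case has to be solved separately. Its proof again marks
the positions where a loop is visible and analyzes the gaps between them. One
also needs an Ehrenfeucht--Fra\"iss\'e argument, or a description of the class
as a product of two classes. The patterns in automata and the bound on the
threshold are not part of its statement. Alternatively, once the length is
bounded, one can decide separability by Boja\'nczyk's method~\cite{Boj}, as is
done in \cite[Section~5.1]{PvRZ}. This relies on Parikh's theorem and on the
decidability of Presburger arithmetic.

Several of our ingredients are borrowed. Cutting each window after a prefix
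whose image is stabilized on the right is an idea that we recall from the
proofs of the delay theorem by Straubing~\cite{Straubing} and
Tilson~\cite{Tilson}. We claim no novelty for it, nor for the fact that
windows of length about $|M|$ suffice in such theorems. Reducing blocks to
triples of monoid elements corresponds to the well-formed words
of~\cite{PZ15}. Taking idempotent powers of loops, and pumping between
occurrences of rare infixes, both come from~\cite{PvRZ}. What we add is the
derivation of the pattern criteria by morphisms, and the extremal argument
with the threshold that it gives.

\mypar{Paper Outline.}
Sections~\ref{sec:prelims} and~\ref{sec:classes} contain the definitions.
Result $(a)$ is proved in Section~\ref{sec:fixed}, and result $(b)$ in
Section~\ref{sec:ltt}.

\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Words.}
Throughout, $A$ is a finite nonempty alphabet. The positions of a word $w$ are
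$0,\dots,|w|-1$. For $0\leq i\leq j\leq|w|$, the infix $w[i,j]$ consists of
the letters at positions $i,\dots,j-1$. It is empty when $i=j$.

\mypar{Thresholds.}
A \emph{threshold} is an integer $d\geq1$. Let $X,Y$ be words over an
arbitrary, possibly infinite, alphabet, and let $|X|_b$ be the number of
occurrences of the letter $b$ in $X$. We write $X\sim_dY$ if
$\min(|X|_b,d)=\min(|Y|_b,d)$ for every letter~$b$.

\begin{fact}\label{fct:morph}
Let $h$ be a morphism between free monoids. If $X\sim_dY$, then
$h(X)\sim_dh(Y)$.
\end{fact}

\begin{proof}
For a letter $c$ we have $|h(X)|_c=\sum_b|h(b)|_c\,|X|_b$, and likewise for
$Y$. If some $b$ with $|h(b)|_c>0$ occurs at least $d$ times in $X$, hence in
$Y$, then both sums are at least $d$. Otherwise they agree term by term.
\end{proof}

\mypar{Profiles.}
Put $k^-=\lfloor k/2\rfloor$ and $k^+=\lceil k/2\rceil$. Let $A_k$ be the set
of pairs of words of lengths at most $k^-$ and $k^+$, respectively. As
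in~\cite{PvRZ}, the \emph{$k$-profile} of a position $i$ of $w$ is
\[
  \bigl(w[\max(0,i-k^-),\,i],\ w[i,\,\min(i+k^+,|w|)]\bigr)\in A_k .
\]
We denote by $\pi_k(w)\in A_k^*$ the sequence of the $k$-profiles of all
positions of $w$, from left to right. A profile $(x,y)$ \emph{spells} the word
$xy$ and has \emph{shape} $(|x|,|y|)$. The next fact translates between
profiles and prefixes, infixes and suffixes.

\begin{fact}\label{fct:prof}
Let $k\geq3$ and $w\in A^*$.
\begin{enumerate}
\item If $|w|<k-1$, then no other word has the same set of $k$-profiles.
\item If $|w|\geq k-1$, then the letters of $\pi_k(w)$ of shapes
  $(k^--1,k^+)$, $(k^-,k^+)$ and $(k^-,k^+-1)$ spell, respectively and in
  order, the prefix of length $k-1$, the successive infixes of length $k$, and
  the suffix of length $k-1$ of $w$.
\end{enumerate}
\end{fact}

\begin{proof}
Note that $k^-\geq1$ and $k^+\geq2$. Only the empty word has no profile. If
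$0<|w|<k-1$, both components of the profile of position $\min(k^-,|w|)-1$ are
shorter than their maximal lengths, and such a profile occurs only in the word
that it spells. If $|w|\geq k-1$, the three shapes occur exactly at position
$k^--1$, at positions $k^-,\dots,|w|-k^+$, and at position $|w|-k^++1$.
\end{proof}

\mypar{Separability.}
A language $K$ \emph{separates} $L_1$ from $L_2$ if $L_1\subseteq K$ and
$K\cap L_2=\varnothing$. If such a $K$ exists in a class $\mathcal S$, then
$L_1$ and $L_2$ are \emph{$\mathcal S$-separable}.

\mypar{Automata and Monoids.}
Let $\As$ be a nondeterministic finite automaton (NFA) with state set $Q$. We
write $p\xrightarrow{w}q$ if $w$ labels a run from $p$ to $q$. For
$I,F\subseteq Q$, the language $L(\As,I,F)$ consists of the labels of the runs
from $I$ to $F$. A morphism $\alpha:A^*\to M$ into a finite monoid
\emph{recognizes} $L$ if $L=\alpha^{-1}(\alpha(L))$.

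For the rest of the paper we fix regular languages $L_1,L_2\subseteq A^*$, an
arbitrary morphism $\alpha:A^*\to M$ into a finite monoid recognizing both,
and an arbitrary NFA $\As$ with $L_j=L(\As,I_j,F_j)$ for $j=1,2$. Such objects
are computable from automata for $L_1$ and $L_2$: take their disjoint union
and its transition monoid.

\section{The Classes LT and LTT}\label{sec:classes}

For $w,w'\in A^*$, define
\[
  w\equiv_k^dw'\quad\Longleftrightarrow\quad\pi_k(w)\sim_d\pi_k(w').
\]
The class $\ltt[k,d]$ consists of the unions of $\equiv_k^d$-classes. We have
$\ltt=\bigcup_{k,d}\ltt[k,d]$ and $\lt=\bigcup_k\ltt[k,1]$. Let $[L]_k^d$ be
the union of the $\equiv_k^d$-classes that meet $L$. Since it is the least
language of $\ltt[k,d]$ including $L$, the following statements are
equivalent: $L_1$ and $L_2$ are $\ltt[k,d]$-separable; $[L_1]_k^d$ separates
$L_1$ from $L_2$; no words $w_1\in L_1$ and $w_2\in L_2$ satisfy
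$w_1\equiv_k^dw_2$.

For given $k$ and $d$, this can be tested. Indeed, a finite automaton can
determine the class of its input by storing the last $k$ letters read and, for
each profile, a counter that stops at $d$. One can therefore list the classes
that meet a given regular language.

\section{Separation with a Fixed Threshold}\label{sec:fixed}

We first recall the patterns of~\cite{PvRZ} and express them through the
relation $\sim_d$. We then state the theorem, and prove its three nontrivial
implications in turn.

\subsection{Patterns and Block Words}

A \emph{decomposition} is a sequence of words
\[
  D=(u_0,v_1,u_1,\dots,v_n,u_n),\qquad n\geq0,
\]
in which the \emph{loops} $v_i$ are nonempty. The $u_i$ may be empty. The
\emph{product} of $D$ is the word $u_0v_1u_1\cdots v_nu_n$.

\mypar{Block Words.}
For $n\geq1$, the \emph{block word} of $D$ is
\[
  \beta(D)=(u_0,v_1)\,(v_1,u_1,v_2)\cdots(v_{n-1},u_{n-1},v_n)\,(v_n,u_n).
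\]
Its letters, called \emph{blocks}, are of three disjoint kinds: a \emph{prefix
block}, $n-1$ \emph{inner blocks}, and a \emph{suffix block}. For $n=0$, we
let $\beta(D)$ be the single block $(u_0)$, of a fourth kind. We abbreviate
$\beta(D_1)\sim_d\beta(D_2)$ to $D_1\sim_dD_2$.

The \emph{$d$-pattern} of $D$, in the sense of~\cite{PvRZ}, is the word $u_0$
when $n=0$. Otherwise it consists of the prefix block, the suffix block, and
the number of occurrences of each inner block, capped at $d$. Thus $D_1$ and
$D_2$ have the same $d$-pattern exactly when $D_1\sim_dD_2$.

\mypar{Compatibility.}
For $s\in M$, we say that $D$ is \emph{$s$-compatible} if its product has
image $s$ and
\[
  \alpha(u_0v_1\cdots u_{i-1}v_i)\,\alpha(v_i)=\alpha(u_0v_1\cdots u_{i-1}v_i)
  \qquad\text{for }1\leq i\leq n.
\]
In that case, the image of the product remains $s$ when the loops are replaced
by positive powers of themselves. For states $p,q$ of $\As$, we say that $D$
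is \emph{$(p,q)$-compatible} if its product labels a run from $p$ to $q$ in
which each $v_i$ is read along a cycle.

\mypar{Common Patterns.}
Let $\sigma_1,\sigma_2$ be two elements of $M$, or two pairs of states. The
pair $(\sigma_1,\sigma_2)$ has a \emph{common $d$-pattern} if there are a
$\sigma_1$-compatible decomposition $D_1$ and a $\sigma_2$-compatible
decomposition $D_2$ such that $D_1\sim_dD_2$.

\subsection{The Separation Theorem}

Taking $k=4(|M|+1)$ in the next statement gives \cite[Theorem~4.1]{PvRZ}.
Taking moreover $d=1$ gives the theorem for LT, \cite[Theorem~4.2]{PvRZ}.

\begin{thm}\label{thm:fixed}
Let $d$ be a threshold and let $k\geq\max(|M|,3)$. The following are
equivalent.
\begin{enumerate}
\item For some $\ell$, the languages $L_1$ and $L_2$ are
  $\ltt[\ell,d]$-separable.
\item They are $\ltt[k,d]$-separable.
\item $[L_1]_k^d$ separates $L_1$ from $L_2$.
\item There is no common $d$-pattern for any pair of
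  $\alpha(L_1)\times\alpha(L_2)$.
\item There is no common $d$-pattern for any pair of
  $(I_1\times F_1)\times(I_2\times F_2)$.
\end{enumerate}
\end{thm}

Condition (3) can be tested, as we saw in Section~\ref{sec:classes}.

\begin{cor}
Separability of regular languages is decidable for $\lt$, and for $\ltt$ with
any fixed threshold.
\end{cor}

Clearly $(3)\Rightarrow(2)\Rightarrow(1)$. We establish
$(1)\Rightarrow(5)\Rightarrow(4)\Rightarrow(3)$, each by contraposition.

\subsection{Implication \texorpdfstring{$(1)\Rightarrow(5)$}{(1) => (5)}: from Blocks to Profiles}

Let $D_1\sim_dD_2$, where $D_j$ is compatible with a pair of $I_j\times F_j$,
and let $\ell$ be arbitrary. Given a decomposition $D$, repeat each loop
$2\ell$ times and cut in the middle of each repetition:
\[
  W(D)=(u_0v_1^{\ell})\,(v_1^{\ell}u_1v_2^{\ell})\cdots
       (v_{n-1}^{\ell}u_{n-1}v_n^{\ell})\,(v_n^{\ell}u_n).
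\]
For $n=0$, put $W(D)=u_0$. By compatibility, $W(D_j)\in L_j$.

There is one piece for each block. The piece of an inner block $(v,u,v')$ is
preceded in $W(D)$ by $v^\ell$ and followed by $(v')^\ell$, two words of
length at least $\ell$. Hence the sequence of the $\ell$-profiles of its
positions depends on the block alone. The same holds for the other kinds of
blocks, where an end of $W(D)$ takes the place of one or both of these
contexts. So there is a morphism $h$ with $\pi_\ell(W(D))=h(\beta(D))$ for all
$D$. By Fact~\ref{fct:morph}, $W(D_1)\equiv_\ell^dW(D_2)$, and $L_1,L_2$ are
not $\ltt[\ell,d]$-separable.\qed

\subsection{Implication \texorpdfstring{$(5)\Rightarrow(4)$}{(5) => (4)}: from Monoids to Automata}

The binary relations on $Q$ form a finite monoid. So there is $\omega\geq1$
such that, for every word of the form $e=v^\omega$, all positive powers of $e$
connect the same pairs of states. If $p\xrightarrow{e^3}q$, then $e^{|Q|+2}$
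also labels a run from $p$ to $q$. Some state $r$ appears twice among the
$|Q|+1$ states that this run visits between consecutive copies of $e$.
Therefore
\begin{equation}\label{eq:loop}
  p\xrightarrow{e^3}q\quad\text{implies}\quad
  p\xrightarrow{e}r\xrightarrow{e}r\xrightarrow{e}q
  \quad\text{for some state }r.\tag{$*$}
\end{equation}
Given a decomposition $D$, put $e_i=v_i^\omega$ and
\[
  D'=(u_0e_1,\ e_1,\ e_1u_1e_2,\ e_2,\ \dots,\ e_n,\ e_nu_n),
\]
with $D'=D$ if $n=0$. Each block of $D'$ is a function of the corresponding
block of $D$, so $\beta(D')$ is the image of $\beta(D)$ under a fixed
morphism.

Now let $D_1\sim_dD_2$, where $D_j$ is $s_j$-compatible and
$s_j\in\alpha(L_j)$. By Fact~\ref{fct:morph}, $D_1'\sim_dD_2'$. The product of
$D_j'$ has the form $u_0e_1^3u_1\cdots e_n^3u_n$, so its image is $s_j$. It
therefore lies in $L_j$ and labels a run from $I_j$ to $F_j$.
By~\eqref{eq:loop}, we may reroute this run on each factor $e_i^3$ so that the
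middle copy of $e_i$ is read along a cycle. Thus $D_j'$ is compatible with a
pair of $I_j\times F_j$, and (5) fails.\qed

\subsection{Implication \texorpdfstring{$(4)\Rightarrow(3)$}{(4) => (3)}: from Profiles to Blocks}

If (3) fails, then $w_1\equiv_k^dw_2$ for some $w_1\in L_1$ and $w_2\in L_2$.
The next proposition gives a common $d$-pattern for
$(\alpha(w_1),\alpha(w_2))$, and so completes the proof of
Theorem~\ref{thm:fixed}. Its last assertion is for use in
Section~\ref{sec:ltt}.

\begin{prop}\label{prop:window}
Let $k\geq\max(|M|,3)$ and $w_1\equiv_k^dw_2$. There are decompositions
$D_1\sim_dD_2$ such that $D_j$ is $\alpha(w_j)$-compatible for $j=1,2$.
Together, they have at most $|A|^k$ distinct inner blocks.
\end{prop}

\begin{proof}
If $w_1=w_2$, take $D_1=D_2=(w_1)$. Otherwise both words have length at least
$k-1$, by Fact~\ref{fct:prof}(1).

Call a word $x$ \emph{stable} if $\alpha(xv)=\alpha(x)$ for some nonempty $v$,
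and fix one such word $v=\lambda(x)$ for each stable $x$. Any word ending with
a stable word is stable. Moreover, every word $z$ of length $k-1$ has a stable
prefix. Indeed, append a letter to $z$. Among the $k+1>|M|$ prefixes of the
result, two have the same image, and the shorter one is a stable prefix
of~$z$.

\smallskip\noindent\emph{Construction.}
Let $|w|\geq k-1$. For $1\leq i\leq n=|w|-k+2$, let $z_i=w[i-1,i+k-2]$ be the
$i$th window of length $k-1$, and let
\[
  x_i=w[i-1,c_i]\quad\text{be the shortest stable prefix of }z_i .
\]
For $i<n$, the word $w[i-1,c_{i+1}]$ ends with $x_{i+1}$. It is thus stable,
so it is not a proper prefix of $x_i$. This means that $c_i\leq c_{i+1}$.
Setting $c_0=0$ and $c_{n+1}=|w|$, we may therefore define
\[
  D(w)=(u_0,v_1,u_1,\dots,v_n,u_n),\qquad
  u_i=w[c_i,c_{i+1}],\qquad v_i=\lambda(x_i).
\]

\smallskip\noindent\emph{Compatibility.}
As $w[0,c_i]$ ends with $x_i$, we have
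$\alpha(w[0,c_i])\,\alpha(v_i)=\alpha(w[0,c_i])$. By induction on $i$, it
follows that $\alpha(u_0v_1\cdots u_{i-1}v_i)=\alpha(w[0,c_i])$. These two
equalities show that $D(w)$ is $\alpha(w)$-compatible.

\smallskip\noindent\emph{Blocks.}
The prefix block is determined by $z_1$, since $u_0=x_1$. The suffix block is
determined by $z_n$, since $x_nu_n=z_n$. The inner block $(v_i,u_i,v_{i+1})$
is determined by the infix $w[i-1,i+k-1]$ of length $k$: this infix begins
with $z_i$ and ends with $z_{i+1}$, and $x_iu_i=ax_{i+1}$, where $a$ is its
first letter. These three rules depend neither on $w$ nor on $i$. In
particular, they produce at most $|A|^k$ inner blocks.

Let $h$ be the morphism on $A_k^*$ that applies the appropriate rule to the
profiles of the three shapes in Fact~\ref{fct:prof}(2), and erases all other
profiles. Then $\beta(D(w))=h(\pi_k(w))$, and Fact~\ref{fct:morph} gives
$D(w_1)\sim_dD(w_2)$.
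\end{proof}

\begin{rem}
The length $|M|-2$ would not suffice. Let $A=\{a\}$ and $m\geq3$. The monoid
$\{1,a,\dots,a^{m-1}\}$ with $a^m=a^{m-1}$ has $m$ elements and recognizes the
disjoint LT languages $\{a^{m-2}\}$ and $a^{m-1}a^*$. Yet
$a^{m-2}\equiv_{m-2}^1a^{m-1}$.
\end{rem}

\section{Separation with an Arbitrary Threshold}\label{sec:ltt}

We now let the separator use any threshold.

\begin{thm}\label{thm:ltt}
Let $k\geq\max(|M|,3)$, let $N=\min(|M|^3,|A|^k)$ and let $d\geq(|M|+1)^N$.
The following are equivalent.
\begin{enumerate}
\item The languages $L_1$ and $L_2$ are $\ltt$-separable.
\item For some $d'$, they are $\ltt[k,d']$-separable.
\item For some $d'$, there is no common $d'$-pattern for any pair of
  $\alpha(L_1)\times\alpha(L_2)$.
\item For some $d'$, there is no common $d'$-pattern for any pair of
  $(I_1\times F_1)\times(I_2\times F_2)$.
\item The languages $L_1$ and $L_2$ are $\ltt[k,d]$-separable.
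\item $[L_1]_k^d$ separates $L_1$ from $L_2$.
\end{enumerate}
\end{thm}

In \cite[Theorem~5.1]{PvRZ}, the same equivalences are stated for $k=4(|M|+1)$
and $d=(|A_k|\,n)^{|A_k|}$, where $n$ is one more than the size of $M$ or of
$\As$. Both versions are special cases of Theorem~\ref{thm:ltt}, because for
this $k$ we have $|A_k|\geq k^-\geq|M|+1$ and $|A_k|\geq|A|^k\geq N$. Once
more, the last condition can be tested.

\begin{cor}
Separability of regular languages is decidable for $\ltt$.
\end{cor}

Theorem~\ref{thm:fixed}, applied to every threshold $d'$, shows that (1)--(4)
are equivalent. Clearly $(6)\Rightarrow(5)\Rightarrow(2)$. Only
$(3)\Rightarrow(6)$ is left, and we derive it from a pumping property of
decompositions.

\subsection{Raising the Threshold of a Pattern}

\begin{prop}\label{prop:pump}
Let $D_1\sim_dD_2$, where $D_1$ is $s_1$-compatible and $D_2$ is
$s_2$-compatible. Let $B$ be the set of their inner blocks. If
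$d\geq(|M|+1)^{|B|}$, then $(s_1,s_2)$ has a common $d'$-pattern for every
threshold $d'$.
\end{prop}

\begin{proof}
Put $m=|M|$. For $R\subseteq B$, let $|D|_R$ be the total number of
occurrences of blocks of $R$ in $\beta(D)$. Call $R$ \emph{sparse} if
\[
  |D_1|_R<(m+1)^{|R|}.
\]
Using $D_2$ instead gives the same notion. Indeed, the right-hand side is at
most $d$, and a block occurring fewer than $d$ times in one of $D_1,D_2$
occurs equally often in the other.

The empty set is sparse. Let $R$ be a maximal sparse set and put
$t=(m+1)^{|R|}$. For $D\in\{D_1,D_2\}$ and $b\in B\setminus R$, maximality
gives $|D|_{R\cup\{b\}}\geq(m+1)t$. Hence
\begin{equation}\label{eq:gap}
  |D|_R<t\qquad\text{and}\qquad
  |D|_{\{b\}}>mt\quad\text{for all }b\in B\setminus R.\tag{$**$}
\end{equation}

Let $D=(u_0,v_1,\dots,v_n,u_n)$ be any $s$-compatible decomposition that has
its inner blocks in $B$ and satisfies~\eqref{eq:gap}, and let
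$b\in B\setminus R$. The occurrences of blocks of $R$ cut the sequence of
inner blocks into at most $t$ segments, so one segment contains more than $m$
occurrences of $b$. Two of these, say $(v_i,u_i,v_{i+1})$ and
$(v_j,u_j,v_{j+1})$ with $i<j$, satisfy
\[
  \alpha(u_0v_1\cdots u_{i-1}v_i)=\alpha(u_0v_1\cdots u_{j-1}v_j).
\]
By this equality, the decomposition
\[
  (u_0,v_1,\dots,u_{j-1},v_j,\ u_i,v_{i+1},\dots,v_n,u_n)
\]
is again $s$-compatible. Since $v_i=v_j$, its block word is $\beta(D)$ with
the inner blocks of indices $i,\dots,j-1$ repeated. We have thus added an
occurrence of $b$, and all the added blocks lie in $B\setminus R$. In
particular, \eqref{eq:gap} still holds.

Repeat this step on $D_1$ and on $D_2$ until every block of $B\setminus R$
occurs at least $d'$ times in both. All other blocks occurred equally often in
$D_1$ and $D_2$, and their counts have not changed. The resulting
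decompositions are therefore $\sim_{d'}$-equivalent.
\end{proof}

\subsection{Implication \texorpdfstring{$(3)\Rightarrow(6)$}{(3) => (6)} in Theorem~\ref{thm:ltt}}

Suppose that (6) fails, so that $w_1\equiv_k^dw_2$ for some $w_1\in L_1$ and
$w_2\in L_2$. Proposition~\ref{prop:window} provides
$\alpha(w_j)$-compatible decompositions $D_j$ with $D_1\sim_dD_2$ and with at
most $|A|^k$ distinct inner blocks.

For each element of $\alpha(A^*)$, choose a word having that image, nonempty
if possible. Replace every component of $D_1$ and $D_2$ by the word chosen for
its image. Loops remain nonempty. Compatibility is preserved, since it only
involves images. The block words undergo a letter-to-letter morphism, so they
remain $\sim_d$-equivalent and the number of distinct inner blocks does not
grow. This number is now also at most $|M|^3$, hence at most $N$.

By Proposition~\ref{prop:pump}, $(\alpha(w_1),\alpha(w_2))$ has a common
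$d'$-pattern for every $d'$. Thus (3) fails.\qed

\section{Conclusion}

The separation theorems for LT and LTT follow from three morphisms and the
choice of one maximal set. The proof also gives smaller separators. With
$k=\max(|M|,3)$, the language $[L_1]_k^1$ is a separator as soon as some LT
language is one. With $d=(|M|+1)^{|M|^3}$, the language $[L_1]_k^d$ is a
separator as soon as some LTT language is one.

For LT, the bound on $k$ is within one unit of the best possible. We have not
tried to optimize the exponent in the bound on $d$, and we leave open the
exact growth of the least sufficient threshold as a function of $|M|$.

\end{document}
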